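\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fine}{\hfill$\square$\medskip}

\begin{document}

\title{Existence of the entropy potential for ergodic space-time patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepri, Politi and Torcini conjectured that the temporal, spatial and
tilted-frame Lyapunov spectra of an extended system are derivatives of one
function, the entropy potential. We prove this for finite-range lattice models
in any dimension. The multipliers need only be stationary and ergodic, with
finite logarithmic moments, so that deterministic chaos is included. The size
$L$ and the number of iterations $T$ may diverge in any order, provided that
the boundary condition of the tangent dynamics is blurred by a noise that can
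be as small as $e^{-o(L)}$. No blurring is needed if $T/L\to0$. An example
shows that the conjecture is false when both provisions are dropped. For a
ring with exactly periodic boundary conditions, we show that the temporal
spectrum reproduces the potential of the ring up to an error of order $L^{-2}$.
The dependence of the entropy density on the frame is determined exactly.
\end{abstract}

\maketitle

\centerline{\bf Lead paragraph}
\medskip
A chaotic space-time pattern can be read along the time axis, along the space
axis, or obliquely. Each reading leads to its own product of matrices and to
its own Lyapunov spectrum. Simulations performed in the 1990s suggested that
all these spectra are encoded in a single function. Here that function is
constructed without choosing any direction: it is the logarithm, per site, of
the volume spanned by the linearized equations in a large region. The
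difficulty lies in connecting this volume with the exponents of a finite
sample, because a few boundary sites can, over long times, modify the entire
spectrum. We show that such anomalies do occur, and that an extremely weak
randomization of the boundary removes them. The bulk dynamics is never altered.

\section{Introduction}

In the chronotopic approach of Lepri, Politi and Torcini \cite{lpt1}, a
perturbation of a chaotic chain is labelled by a spatial rate $\mu$ and a
temporal rate $\lambda$. Iterating the tangent dynamics in time gives an
integrated density of exponents $n_\lambda(\mu,\lambda)$, while iterating it in
space gives a second density $n_\mu(\mu,\lambda)$. These authors conjectured
that both derive from an {\it entropy potential} $\Phi(\mu,\lambda)$, on the
basis of solvable regular patterns and of simulations of logistic maps
\cite{lpt2}. In Ref.~\cite{lpt3} they added a numerical test on a
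time-discretized chain of oscillators with random multipliers. They also argued
that $\Phi$ yields the spectra in the tilted frames of Ref.~\cite{glp} and makes
the entropy density independent of the frame. We know of no published proof for
chaotic patterns.

The conjecture presupposes a thermodynamic limit of the Lyapunov spectrum, which
is an old problem in itself \cite{ruelle,lpr}. Sinai \cite{sinai} proposed to let
the size diverge before the time, and the multiplicative ergodic theorem of
Bowen, Hayes and Lin \cite{bhl} provides a limit distribution in that order. It
does not relate different directions, nor does it cover the usual, opposite,
order. At fixed size, sums of exponents can be expressed through determinants,
as shown by Molinari \cite{molinari} for transfer matrices and by Deninger
\cite{deninger} for ergodic products. In recent work on large random networks
\cite{networks}, the exchange of the two limits remains an assumption.

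In this paper we establish the limit and the existence of the potential
together, with no hypothesis of independence, mixing, positivity or weak
coupling. Three ideas are borrowed. The definition of $\Phi$ is modelled on the
approximation of Fuglede--Kadison determinants by Li and Thom \cite{lithom}, and
on the Ronkin function \cite{ronkin}, which covers constant coefficients. The
use of a small noise to regularize a non-normal problem goes back at least to
\'Sniady \cite{sniady}. The subharmonicity of Lyapunov exponents, needed for
rings, was exploited by Herman and by Craig and Simon \cite{herman}. The new
step is an exchange argument between minors, which shows that a noise acting on
a vanishing fraction of the equations is enough.

Section II introduces the potential and states the main theorem, which is
proved in Sec.~III. Exactly periodic boundary conditions are examined in
Sec.~IV. The consequences for tilted frames and for the entropy are drawn in
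Sec.~V, and Sec.~VI lists what remains open.

\section{Lyapunov spectra from a Gram determinant}

\subsection{Models and potential}

We consider tangent equations of the form
\begin{equation}\label{tangent}
\sum_{s\in S}a_s(z)\,u(z+s)=0,\qquad z\in\Z^{d+1},
\end{equation}
where $d\ge1$, $u(z)\in\R^q$, the $a_s(z)$ are $q\times q$ matrices, and $S$ is
a finite set with at least two points. The extreme points of its convex hull
${\rm conv}\,S$ are called vertices. Averages are denoted by $\av{\cdot}$, and
$y^+=\max(y,0)$. Our standing hypothesis is the following.

\stat{(H)} {\it The field $(a_s(z))$ is stationary and ergodic under the group
of space-time translations. Moreover, $\av{\log^+\|a_s\|}<\infty$ for all $s$,
and $c_s\equiv\av{\log|\det a_s|}>-\infty$ for every vertex $s$.}
\medskip

The basic example is the diffusively coupled map lattice,
\begin{equation}\label{chain}
u(x,t)=m(x,t)\Big[\frac\varepsilon2u(x-1,t-1)+(1-\varepsilon)u(x,t-1)
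+\frac\varepsilon2u(x+1,t-1)\Big],
\end{equation}
where $\varepsilon\neq0$ and $m$ is the derivative of the local map along the
pattern. Here (H) holds for any ergodic pattern with $\log|m|$ integrable,
whatever the signs of $m$. It also holds for the Euler discretization of a
reaction-diffusion system with an invertible diffusion matrix, along any ergodic
pattern whose local Jacobian has a finite logarithmic moment. The scheme tested
in Ref.~\cite{lpt3} is of this type, for every time step.

Given a vector of rates $\kappa\in\R^{d+1}$, equal to $(\mu,\lambda)$ for a
chain, put $u(z)=e^{\kappa\cdot z}w(z)$. Then $w$ obeys Eq.~(\ref{tangent})
with coefficients $a_se^{\kappa\cdot s}$. For a finite set $F$, let $A_F$ be
the rectangular matrix of the $q|F|$ equations labelled by $z\in F$, with a
column for every unknown that they involve. The volume spanned by its rows is
\begin{equation}
W_\kappa(F)=\sqrt{\det(A_FA_F^{\top})}.
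\end{equation}
We call $F$ a tile if $\Z^{d+1}$ is a disjoint union of translates of $F$, and
we define
\begin{equation}\label{phi}
\Phi(\kappa)=\inf_{F\ {\rm tile}}\frac{\av{\log W_\kappa(F)}}{|F|}.
\end{equation}

Two classical facts will be used repeatedly. The volume spanned by a family of
rows is at most the product of the volumes of the groups into which it is split
(Hadamard--Fischer). Its square is the sum of the squared maximal minors
(Cauchy--Binet).

\stat{Lemma 1.} {\it The function $\Phi$ is finite and convex, its gradient
lies in $q\,{\rm conv}\,S$, and $\Phi(\kappa)\ge c_s+q\kappa\cdot s$ for every
vertex $s$. Along any sequence of tiles with vanishing surface-to-volume ratio,
$|F|^{-1}\log W_\kappa(F)\to\Phi(\kappa)$ in mean.}
\medskip

{\it Proof.} Given a vertex $s$, order $F$ by a linear form whose only maximum
on $S$ is at $s$. The minor of $A_F$ on the columns $F+s$ is then block
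triangular, so that
\begin{equation}\label{vertex}
\prod_{z\in F}|\det a_s(z)|\,e^{q\kappa\cdot s}\le W_\kappa(F)
\le\prod_{z\in F}W_\kappa(\{z\}).
\end{equation}
This gives integrability, finiteness and the lower bound.

Fix a tile $F_0$, whose translates by the elements of a set $C$ partition the
lattice. Each set $C+y$, $y\in F_0$, also defines a tiling, and these sets
themselves partition the lattice. For each $y$, split $F$ into the tiles that it
contains and single sites. The latter belong to a boundary layer $\partial F$ of
fixed thickness. Averaging over $y$ gives
\[
\log W_\kappa(F)\le\frac1{|F_0|}\sum_{z:\,z+F_0\subset F}\log W_\kappa(z+F_0)
+\sum_{z\in\partial F}\log^+W_\kappa(\{z\}).
\]
By the mean ergodic theorem, the right side divided by $|F|$ converges in mean
to $\av{\log W_\kappa(F_0)}/|F_0|$. Since $F_0$ is arbitrary, the positive part
of $|F|^{-1}\log W_\kappa(F)-\Phi(\kappa)$ vanishes in mean. This difference has
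a nonnegative average by Eq.~(\ref{phi}), so its negative part vanishes too.

Finally, each nonzero maximal minor of $A_F$ depends on $\kappa$ through a single
factor $e^{\kappa\cdot y}$, where $y$ is the sum of the positions of its columns
minus that of its rows. Any nonzero term in the expansion of the minor shows that
$y\in q|F|\,{\rm conv}\,S$. Hence $|F|^{-1}\log W_\kappa(F)$ is convex with
gradient in $q\,{\rm conv}\,S$, and both properties pass to the limit.\fine

\subsection{Frames and boundary conditions}

A {\it frame} is a vector $\ell\in\Z^{d+1}$ with coprime components such that
$\ell\cdot s$ has a unique maximum on $S$, at a vertex $s_*$. Choose integer
coordinates $(x',t')$ on the lattice with $t'=\ell\cdot z$. Solving the equation
for $w(z+s_*)$ gives a recursion in $t'$ of order
$p=\max_S\ell\cdot s-\min_S\ell\cdot s$. For the chain (\ref{chain}), the
choices $\ell=(0,1)$ and $\ell=(1,0)$ give the temporal and the spatial recursion.

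We run the recursion on the strip $x'\in y_{t'}+\{1,\dots,L\}^d$, whose slices
have $V=L^d$ sites. Here $y_{t'}\in\Z^d$ is a fixed sequence with periodic
increments. One may take $y_{t'}=0$; a drift allows the walls to stay vertical in
the original coordinates, as in Ref.~\cite{lpt3}. We drop the primes until the
end of Sec.~III.

The last $p$ slices form a vector $X_t\in\R^N$, with $N=pqV$, and
$X_{t+1}=J_tX_t$. Sites within a fixed distance of the walls are called boundary
sites. The distance is chosen so that the update of every other (bulk) site
involves only sites of the strip. The boundary sites of the newest slice
correspond to $b=O(L^{d-1})$ rows $g_{t,1},\dots,g_{t,b}$ of $J_t$, which we
number first. The remaining rows update the bulk sites and copy the $p-1$ most
recent slices. They form an $(N-b)\times N$ matrix $M_t$ fixed by the pattern.

A {\it boundary condition} is any choice of the vectors $g_{t,i}$, possibly
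depending on the pattern, such that $\av{\log^+|g_{t,i}|}$ is bounded uniformly
in $t$, $i$ and $L$. Periodic, fixed and no-flux conditions are examples. The
condition is {\it blurred} by the replacement
\begin{equation}\label{blur}
g_{t,i}\to g_{t,i}+\sigma_L\,\xi_{t,i},\qquad
0<\sigma_L\le1,\qquad \log\sigma_L=o(L),
\end{equation}
where the $\xi_{t,i}$ are standard Gaussian vectors in $\R^N$, independent of one
another and of everything else. Thus a boundary site receives a tiny random
combination of the whole perturbation. Neither $M_t$ nor the pattern is changed,
and $\sigma_L=e^{-\sqrt L}$ is admissible.

Let $e^{T\eta_j}$ be the singular values of $\Pi=J_{T-1}\cdots J_0$, and set
\begin{equation}
n_{L,T}(\eta)=\frac1V\#\{j:\eta_j>\eta\},\qquad
h_{L,T}(\eta)=\frac1V\sum_j(\eta_j-\eta)^+=\int_\eta^\infty n_{L,T}.
\end{equation}
These are to be compared with the restriction of the potential to a line,
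\begin{equation}\label{varphi}
\varphi(\eta)=\Phi(\kappa+\eta\ell)-q(\kappa+\eta\ell)\cdot s_*-c_{s_*}.
\end{equation}

\stat{Theorem 1.} {\it Assume (H), fix a frame $\ell$ and the rates $\kappa$ and
$\eta$, and let $L,T\to\infty$ in an arbitrary way.

(a) For every boundary condition, $\av{(h_{L,T}(\eta)-\varphi(\eta))^+}\to0$.

(b) For every blurred boundary condition, $h_{L,T}(\eta)\to\varphi(\eta)$ in mean.

(c) The same convergence holds without blurring if $T/L\to0$.

\noindent In cases (b) and (c), at every $\eta$ where $\varphi$ is differentiable,
\begin{equation}\label{main}
n_{L,T}(\eta)\to q\,\ell\cdot s_*-\frac{d}{d\eta}\Phi(\kappa+\eta\ell)
\qquad\hbox{in mean.}
\end{equation}}

The same $\Phi$ appears for all frames, which is the content of the conjecture.
The usual order of limits is included in (a) and (b). Indeed, if the boundary
rows and the pattern are jointly stationary along the strip, the $\eta_j$
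converge to the Lyapunov exponents as $T\to\infty$. Since the theorem is uniform
in large $T$, Fatou's lemma extends it to $T=\infty$.

\section{From open strips to Lyapunov exponents}

We absorb $\kappa$ into the coefficients, relabel the equations so that $s_*=0$,
and multiply each of them by the inverse of its leading coefficient. Hypothesis
(H) is preserved, because $\|a^{-1}\|\le\|a\|^{q-1}/|\det a|$. The potential of
the new system at $\eta\ell$ is exactly $\varphi(\eta)$. By Lemma 1, $\varphi\ge0$
and $0\le-\varphi'\le pq$. The one-site tile and dominated convergence show that
$\varphi(+\infty)=0$.

The plan is to expand the volume of the bulk equations in minors, to deform the
dominant minor into one of a special form, and to recognize the latter as a
coefficient of a minor of $\Pi$.

\subsection{The open strip}

Let $\bar X$ be the vector $X$ deprived of its first $b$ components. The bulk
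equations are
\begin{equation}\label{open}
\bar X_{t+1}=M_tX_t,\qquad 0\le t<T.
\end{equation}
Their solutions are parametrized by $N+bT$ free variables: $X_0$ and the first
$b$ components of $X_1,\dots,X_T$.

A {\it test} is a sequence $E=(E_0,\dots,E_T)$ of subspaces of $\R^N$ whose
dimensions $\nu_t$ add up to $N+bT$. Take an orthonormal basis of each $E_t$, and
regard the numbers $e\cdot X_t$, for $e$ in that basis, as linear forms in the
free variables. Let $D(E)$ be the modulus of the determinant of all these forms.
We speak of a coordinate test if every $E_t$ is spanned by coordinate vectors.
The {\it profile} of the test is $k_t=N+bt-(\nu_0+\dots+\nu_t)$. Thus $k_T=0$ and
\begin{equation}\label{nu}
\nu_0=N-k_0,\qquad \nu_t=b+k_{t-1}-k_t\quad(1\le t\le T).
\end{equation}
If $D(E)\ne0$, then $0\le k_t\le N-b$. In fact, the forms up to time $t$ depend on
only $N+bt$ variables, while the $k_t+b(T-t)$ later ones depend only on $M_tX_t$
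and on $b(T-t)$ further variables.

Let $Z(\theta_0,\dots,\theta_{T-1})$ be the volume spanned by the rows of the
weighted system $\bar X_{t+1}-e^{-\theta_t}M_tX_t=0$. Up to a triangular factor
of unit determinant, its matrix is $(-Y,\,1)$, where $Y$ expresses the dependent
variables through the free ones. Therefore
\begin{equation}\label{dual}
Z^2=\det(1+YY^\top)=\det(1+Y^\top Y),
\end{equation}
which is the determinant of the quadratic form $\sum_t|X_t|^2$ in the free
variables. Applying Cauchy--Binet to the last expression yields
\begin{equation}\label{expand}
Z(\theta_0,\dots,\theta_{T-1})^2=\sum_{E\ {\rm coordinate}}D(E)^2
\exp\Big(-2\sum_{t=0}^{T-1}\theta_tk_t\Big).
\end{equation}
To check the exponential factor, note that $\theta_t$ multiplies each form later
than $t$ by $e^{-\theta_t}$ and each column belonging to a later free variable by
$e^{\theta_t}$. The former outnumber the latter by $k_t$.

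Write $Z(\eta)$ when all $\theta_t=\eta$, and let $F$ be the set of bulk sites in
the slices $1,\dots,T$. It is a tile, being a stack of equal cubes. As in
Eq.~(\ref{dual}), $W_{\eta\ell}(F)^2$ is the determinant of the form
$\sum|w(z)|^2$, summed over the slices $1-p,\dots,T$. The two descriptions of a
solution are related by $X_t=(e^{-\eta j}w(\cdot,t-j))_{0\le j<p}$. Hence the two
quadratic forms are bounded by constant multiples of each other, and the free
variables differ by bounded rescalings. It follows that
$\log Z(\eta)=\log W_{\eta\ell}(F)+O(N+bT)$, and Lemma 1 gives
\begin{equation}\label{limZ}
\frac{\log Z(\eta)}{VT}\to\varphi(\eta)\qquad\hbox{in mean.}
\end{equation}
The same holds for the volume $Z_I(\eta)$ of the equations with $t$ in an
interval $I$, uniformly in its position, when $L$ and $|I|$ diverge.

Now apply Eq.~(\ref{dual}) to the closed system $X_{t+1}=e^{-\eta}J_tX_t$, whose
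only free variable is $X_0$. Its quadratic form dominates
$1+e^{-2\eta T}\Pi^\top\Pi$. Splitting off the boundary rows, we find
\begin{equation}\label{upper}
VT\,h_{L,T}(\eta)\le\log Z(\eta)
+\frac12\sum_{t,i}\log\big(1+e^{-2\eta}|g_{t,i}|^2\big).
\end{equation}
With or without blurring, the last sum has average $O(bT\log L)=o(VT)$. This
proves (a) in both cases.

For (b) it remains to show that $\liminf\av{h_{L,T}(\eta)}\ge\varphi(\eta)$. Both
sides are Lipschitz in $\eta$ with constant $pq$, so we may assume that
$n=-\varphi'(\eta)$ exists.

\subsection{The dominant profile}

Let $E^*$ give the largest term in Eq.~(\ref{expand}) when all $\theta_t=\eta$.
Denote its profile by $k_t$, and put $U=\log D(E^*)-\eta\sum_tk_t$. The number of
terms is $\binom{N(T+1)}{N+bT}=e^{o(VT)}$, so that $U/VT\to\varphi(\eta)$ in mean.

\stat{Lemma 2.} {\it The dominant profile is almost constant:
$\av{\sum_{t<T}|k_t-nV|}=o(VT)$.}
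\medskip

{\it Proof.} Cut $\{0,\dots,T-1\}$ into intervals $I$ of lengths between $\tau$
and $2\tau$, where $\tau=\lfloor\sqrt{\min(L,T)}\rfloor$. Let
$K_I=\sum_{t\in I}(k_t-nV)$, and let $\alpha_I=\pm1$ be its sign. For $\delta>0$,
use Eq.~(\ref{expand}) with $\theta_t=\eta-\alpha_I\delta$ on $I$, and keep only
the term $E^*$. Together with Hadamard--Fischer, this gives
\[
U+\delta\sum_I\alpha_I\sum_{t\in I}k_t\le\sum_I\log Z_I(\eta-\alpha_I\delta).
\]
Consequently,
\[
\delta\sum_I|K_I|\le\sum_I\max_{\alpha=\pm1}
\Big[\log Z_I(\eta-\alpha\delta)-\alpha\delta nV|I|\Big]-U.
\]
By Eq.~(\ref{limZ}),
\[
\limsup\frac{\av{\sum_I|K_I|}}{VT}\le\max_{\alpha=\pm1}
\frac{\varphi(\eta-\alpha\delta)-\varphi(\eta)-\alpha\delta n}{\delta},
\]
and the right side vanishes as $\delta\to0$.

By Eq.~(\ref{nu}), the profile increases by at most $b$ per step. Since it stays
in $[0,N]$, its total variation is at most $N+2bT$. Hence
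$\sum_t|k_t-nV|\le\sum_I|K_I|+2\tau(N+2bT)$, and the last term is $o(VT)$.\fine

\subsection{Flattening the profile}

Let $s_0$ be a vertex that minimizes $\ell\cdot s$, and let $z$ run over the bulk
sites of slice $t+1$. Select in $M_t$ the columns of the $p-1$ most recent slices
and those of the sites $z+s_0$. This minor is block triangular, as in
Eq.~(\ref{vertex}), whence
\begin{equation}\label{volM}
\sqrt{\det(M_tM_t^\top)}\ge\prod_z|\det a_{s_0}(z)|.
\end{equation}
In particular, the $N-b$ singular values of $M_t$ are almost surely positive.

\stat{Lemma 3.} {\it Let $E$ be a test with $D(E)\ne0$ and profile $k_t$, and let
$0\le k\le N-b$ be an integer. There is a coordinate test $E'$, whose profile
equals $k$ for all $t<T$, such that
\begin{equation}\label{flat}
D(E)\le4^NN^{bT}D(E')\prod_{t<T}R_t .
\end{equation}
If $k_t\ge k$, $R_t$ is the product of the $k_t-k$ largest singular values of
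$M_t$. Otherwise it is the inverse of the product of the $k-k_t$ smallest ones.}
\medskip

{\it Proof.} On the solutions of Eq.~(\ref{open}) one has
$f\cdot\bar X_{t+1}=(M_t^\top f)\cdot X_t$ for all $f\in\R^{N-b}$. This identity
allows two moves. Each of them changes $k_t$ and no other value of the profile.

Suppose that $\nu_{t+1}\ge b+j$. Then $E_{t+1}$ contains $j$ orthonormal vectors
$(0,f_i)$ whose first $b$ components vanish. Replace $E_{t+1}$ by the orthogonal
complement of these vectors in it, and enlarge $E_t$ by the vectors
$M_t^\top f_i$. The dimension of $E_t$ grows by $j$, because $D\ne0$, so $k_t$
decreases by $j$. The old $D$ equals the new one times the volume spanned by the
$M_t^\top f_i$ together with an orthonormal basis of the old $E_t$. This volume
is at most the product of the $j$ largest singular values of $M_t$.

Suppose instead that $\nu_t\ge b+j$. The range of $M_t^\top$ has codimension $b$,
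so $E_t$ contains $j$ orthonormal vectors of the form $M_t^\top f_i$. Remove them
from $E_t$ and add the $(0,f_i)$ to $E_{t+1}$. Now $k_t$ increases by $j$. The
ratio of the old $D$ to the new one is at most the volume of the $f_i$, hence at
most the inverse product of the $j$ smallest singular values.

Go first from $t=T-1$ down to $0$, lowering $k_t$ to $k$ whenever it is larger.
At that stage $k_{t+1}\le k$, so Eq.~(\ref{nu}) gives $\nu_{t+1}\ge b+k_t-k$ and
the move is allowed. Then go from $t=0$ up to $T-1$, raising $k_t$ to $k$ whenever
it is smaller. This is allowed because $\nu_0=N-k_0\ge b+k-k_0$, while
$\nu_t=b+k-k_t$ for $t\ge1$.

The resulting test has $\nu_0=N-k$, $\nu_T=k+b$, and $\nu_t=b$ otherwise. Expand
its determinant multilinearly in coordinate tests of the same dimensions. There
are at most $4^NN^{bT}$ of them. The coefficients are products of minors of
orthonormal families, so they have modulus at most one. Take for $E'$ the
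coordinate test with the largest $D$.\fine

We apply the lemma to $E^*$, with $k=\lfloor(n-\delta)^+V\rfloor$ and $\delta>0$.
This is admissible for large $L$, since $n\le pq$ and $b=o(V)$. To estimate the
$R_t$, take $\rho\ge1$ and define
\[
\Gamma_t(\rho)=\frac12\sum_{{\rm rows}\ r\ {\rm of}\ M_t}\log(1+|r|^2/\rho^2)
\ \ge\ \frac12\log\det(1+M_tM_t^\top/\rho^2).
\]
By (H) and dominated convergence, $\av{\Gamma_t(\rho)}\le V\gamma(\rho)$, where
$\gamma$ does not depend on $L$ and $\gamma(\rho)\to0$ as $\rho\to\infty$. The
product of any $j$ singular values is at most $\rho^je^{\Gamma_t(\rho)}$. Using
Eq.~(\ref{volM}) in the second line, we obtain
\begin{align*}
\log R_t&\le(k_t-k)\log\rho+\Gamma_t(\rho)&&\hbox{if }k_t\ge k,\\
\log R_t&\le\Theta_t\equiv\Gamma_t(1)+\sum_z\big|\log|\det a_{s_0}(z)|\big|
&&\hbox{if }k_t<k.
\end{align*}
If $k_t<k$, then $|k_t-nV|\ge\delta V$. By Lemma 2, the average number of such
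times is $o(T)$. Furthermore, $\Theta_t/V$ is bounded by an average of translates
of one integrable variable, so it is uniformly integrable. These times therefore
contribute $o(VT)$ on average. Lemma 2 also gives
$\av{\sum_t|k_t-k|}\le\delta VT+o(VT)$. Equation (\ref{flat}) and the definition
of $U$ now yield
\begin{equation}\label{lowerD}
\liminf\frac{\av{\log D(E')}-\eta kT}{VT}\ge
\varphi(\eta)-\delta(|\eta|+\log\rho)-\gamma(\rho).
\end{equation}

\subsection{Closing the strip}

The test $E'$ selects $N-k$ coordinates at time $0$, $b$ at each intermediate
time, and $k+b$ at time $T$. Set aside $N-k-b$ of those at time $0$. For each
$t<T$, exactly $b$ selected coordinates remain; call them $j(t,1),\dots,j(t,b)$.

Let $\Delta$ be the minor of $\Pi$, of order $k+b$, whose rows are selected by
$E'_T$ and whose columns are all the coordinates not set aside. Up to a sign,
$\Delta$ is the determinant of the following $N+bT$ forms in the free variables:
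the components of $X_0$ set aside, the selected components of $X_T$, and
\begin{equation}\label{defects}
(X_{t+1})_i-g_{t,i}\cdot X_t,\qquad 0\le t<T,\quad1\le i\le b.
\end{equation}
Indeed, passing from the free variables to $X_0$ and the quantities
(\ref{defects}) is a triangular change with unit diagonal, and $X_T=\Pi X_0$ when
those quantities vanish.

It follows that $\Delta$ is an affine function of each vector $g_{t,i}$.
Differentiating with respect to its component $j(t,i)$ replaces the corresponding
form (\ref{defects}) by $-(X_t)_{j(t,i)}$. Hence
\begin{equation}\label{mixed}
\Big|\prod_{t,i}\frac{\partial}{\partial(g_{t,i})_{j(t,i)}}\,\Delta\Big|=D(E').
\end{equation}

This is the only point where the noise is needed. If $\xi$ is a standard Gaussian
number, $|y+\xi|$ is stochastically larger than $|\xi|$ for every real $y$, and
$\av{\log|\xi|}>-1$. Thus $\av{\log|\alpha+\beta\xi|}\ge\log|\beta|-1$ for all
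real $\alpha,\beta$. We condition on the pattern and on the unblurred rows, which
fixes $E'$, and apply this inequality in turn to the $bT$ variables in
Eq.~(\ref{mixed}). The result is
\[
\av{\log|\Delta|}\ge\av{\log D(E')}-bT(1+|\log\sigma_L|).
\]
The last term is $o(VT)$ by Eq.~(\ref{blur}). On the other hand, $|\Delta|$ is at
most the product of the $k+b$ largest singular values of $\Pi$, so that
\[
VT\,h_{L,T}(\eta)\ge\log|\Delta|-\eta(k+b)T.
\]
We insert Eq.~(\ref{lowerD}), let $\delta\to0$, and then let $\rho\to\infty$. This
gives $\liminf\av{h_{L,T}(\eta)}\ge\varphi(\eta)$, and (b) is proved. Equation
(\ref{main}) follows because, for every $\delta>0$,
\[
h_{L,T}(\eta)-h_{L,T}(\eta+\delta)\le\delta\,n_{L,T}(\eta)
\le h_{L,T}(\eta-\delta)-h_{L,T}(\eta).
\]

As for (c), blurring changes $\Pi$ by a matrix of rank at most $bT$. It therefore
changes $n_{L,T}$ by at most $bT/V=O(T/L)$, and Eq.~(\ref{main}) holds without
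blurring when $T/L\to0$. Integrating from $\eta$ to $\infty$, with Fatou's lemma
and $\varphi(+\infty)=0$, gives $\liminf\av{h_{L,T}(\eta)}\ge\varphi(\eta)$.
Together with (a), this completes the proof of Theorem 1.\fine

The size allowed for the noise cannot be improved. Take $u(x,t)=u(x-1,t-1)$ in
the temporal frame, with $\kappa=0$, so that $\varphi(\eta)=(-\eta)^+$. With zero
boundary rows, the product of $L$ Jacobians vanishes. If they are blurred with
$\sigma_L=e^{-cL}$, the average norm of this product is at most
$(1+\sigma_L\sqrt{bN})^L-1=e^{-cL+o(L)}$. All Lyapunov exponents are then below
$-c+o(1)$.

\section{Periodic boundary conditions}

\subsection{Patterns generated on a ring}

In simulations the pattern is usually generated on a ring of $L$ sites, and the
temporal exponents $\lambda_j(\mu)$ are computed with exactly periodic conditions
on $e^{-\mu x}u$. We now show that this procedure needs no modification.

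Let $d=1$ and $a_0=1$. Suppose that the other points of $S$ have negative time
component and spatial component in $[-r,r]$, with $L>2r$. Let the coefficients on
the ring be stationary and ergodic in time, with the moments required in (H) at
each site. For instance, they may come from an ergodic invariant measure of a
deterministic ring. Repeating the pattern periodically in space, with a uniformly
distributed origin, gives a field that satisfies (H). Call its potential $\Phi_L$.
By Theorem 1, $\Phi_L$ gives the spatial and tilted spectra of this pattern in the
limit of long time windows. Put
\[
h_L(\mu,\lambda)=\frac1L\sum_j(\lambda_j(\mu)-\lambda)^+ .
\]

\stat{Theorem 2.} {\it For every $\lambda$,
\begin{equation}\label{ring}
\int_{-\infty}^{\infty}\big|h_L(\mu,\lambda)-\Phi_L(\mu,\lambda)\big|\,d\mu
\le\frac{2\pi^2qr}{3L^2}.
\end{equation}}

{\it Proof.} For complex $\zeta\ne0$, let $J_t(\zeta)$ and $\Pi(\zeta)$ correspond
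to the twisted condition $u(x+L,t)=\zeta u(x,t)$. For a matrix $A$, denote by
$\wedge A$ the direct sum of all its exterior powers. Its norm is the product of
the singular values of $A$ that exceed one. Define
\[
f_T(\zeta)=\frac1T\av{\log\|\wedge(e^{-\lambda T}\Pi(\zeta))\|}.
\]
These functions are continuous and subharmonic. By subadditivity,
$0\le f_T\le f_1$, and $f_T$ converges to a limit $f$, decreasing along $T=2^j$.
Hence $f$ is subharmonic. Conjugation by ${\rm diag}(e^{\mu x})$ changes $f_T$ by
$O(1/T)$, so that $Lh_L(\mu,\lambda)=f(e^{\mu L})$.

Consider now $K$ copies of the ring, closed periodically. A Fourier transform over
the copies splits the dynamics unitarily into $K$ blocks. Up to the same
conjugation, they correspond to $\zeta=e^{\mu L+2\pi ij/K}$. Letting $K\to\infty$
and then $T\to\infty$, Theorem 1(c) gives
\begin{equation}\label{circle}
L\Phi_L(\mu,\lambda)=\frac1{2\pi}\int_0^{2\pi}f(e^{\mu L+i\theta})\,d\theta .
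\end{equation}

The variable $\zeta$ enters linearly at most $qr$ rows of $J_t$, and $1/\zeta$
enters at most $qr$ others. Therefore $\wedge J_t(\zeta)$ is a Laurent polynomial
with degrees in $[-qr,qr]$, and $0\le f\le qr\big|\log|\zeta|\big|+{\rm const}$.
The function $f+qr\log|\zeta|$ thus extends to a subharmonic function on the whole
plane, bounded above by $2qr\log^+|\zeta|+{\rm const}$. By Hadamard's
representation theorem \cite{hayman}, such a function has the form
\[
{\rm const}+\int\big(\log|\zeta-a|-\log^+|a|\big)\,d\omega(a),
\]
where $\omega$ is a positive measure of mass at most $2qr$. The mean of
$\log|\zeta-a|$ on the circle $|\zeta|=e^y$ is $\max(y,\log|a|)$. It differs from
the value at $\zeta=e^y$ by at most $-\log(1-e^{-|y-\log|a||})$, whose integral
over $y$ is at most $\pi^2/3$. Integrating over $\omega$, setting $y=\mu L$ and
using Eq.~(\ref{circle}), we obtain Eq.~(\ref{ring}).\fine

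Suppose, as is done in Refs.~\cite{lpt1,lpt2,lpt3}, that the temporal spectra of
the rings have a thermodynamic limit, in the sense that $h_L$ has a finite limit
almost everywhere. The $\Phi_L$ are convex and uniformly Lipschitz by Lemma 1.
Equation (\ref{ring}) then forces them to converge, locally uniformly, to a convex
function equal almost everywhere to that limit. Their derivatives along any line
converge wherever the limit is differentiable along it. Thus the convergence of
the temporal spectra alone implies that of the spatial and tilted spectra defined
above, and all the limits derive from one potential.

\subsection{A counterexample}

The spatial spectrum is a more delicate matter, since a chaotic pattern is not
periodic in time. In Ref.~\cite{lpt1} the time window is closed periodically, and
this choice is assumed to be irrelevant for long windows. The assumption can fail
even for multipliers with a finite range of dependence.

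On a ring of $L$ sites, take $q=2$ and
\begin{equation}\label{example}
u(x,t)=P(x,t)\,G\,P(x-1,t-1)\,u(x-1,t-1),\qquad G={\rm diag}(e,e^{-1}).
\end{equation}
The $P(x,t)$ are independent, and each is with equal probability the identity or
the exchange of the two components. They can be generated, for example, by
uncoupled doubling maps. In the variables $Pu$ the coefficients are constant. The
temporal exponents are therefore $\pm1-\mu$, each $L$ times, and
\[
\Phi_L=h_L=(1-\mu-\lambda)^++(-1-\mu-\lambda)^+ .
\]

Now iterate in space on a window of duration $T$ coprime to $L$, imposing
periodicity on $e^{-\lambda t}u$. In the variables $Pu$, a coordinate vector moves
diagonally and is multiplied at each step by $e^{\pm1-\lambda}$, according to its
component. Every $T$ steps it crosses the end of the window, where it is acted on
by $P(x,0)P(x,T)$. Any $L$ successive crossings visit each site of the ring once,
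so the corresponding signs $\alpha_1,\dots,\alpha_L$ are independent and
equiprobable. The sequence of signs then repeats, either unchanged or reversed.
All the matrices involved have one nonzero entry in each row and column, so every
spatial exponent satisfies
\[
|\mu_j+\lambda|\le|\alpha_1+\dots+\alpha_L|/L .
\]
The right side has mean square $1/L$, whatever $T$ is. For large $L$, all spatial
exponents collapse to $-\lambda$.

In this limit, $n_\mu$ is constant on the unit square $0\le\mu,\lambda\le1$, the
origin excepted. On the other hand, $n_\lambda$ equals $1$ on its left side and
$0$ on its right side. The circulation of $(n_\mu,n_\lambda)$ around the square
has modulus one, and no potential exists. By Theorem 1(b), blurring the two ends
of the window with amplitude $e^{-\sqrt T}$ restores the limiting exponents
$\pm1-\lambda$.

\section{From the potential to dynamical indicators}

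In this section all spectra are the limits provided by Theorem 1.

\subsection{Spatiotemporal exponents}

For the chain (\ref{chain}), ${\rm conv}\,S$ is the triangle with vertices $(0,0)$
and $(\pm1,-1)$. In the temporal frame $s_*=0$. In the spatial frame $s_*=(1,-1)$,
and the number of exponents above $\mu$, per unit time, is $1-\partial_\mu\Phi$. We
subtract one, so that $n_\mu\in[-1,1]$ as in Ref.~\cite{lpt1}. Equation
(\ref{main}) then reads
\begin{equation}\label{grad}
n_\lambda=-\partial_\lambda\Phi,\qquad n_\mu=-\partial_\mu\Phi .
\end{equation}
These are the conjectured relations. The overall sign comes from counting the
exponents from the top while keeping $\Phi\ge0$. Since $\nabla\Phi$ lies in the
triangle,
\begin{equation}
|n_\mu|\le n_\lambda\le1 .
\end{equation}
The first inequality was observed numerically, and left unexplained, in
Ref.~\cite{lpt1}.

A frame with rational velocity $v=\ell_1/\ell_2\ne\pm1$, $\ell_2>0$, has time
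coordinate $t+vx$. One unit of this time consists of $\ell_2$ steps, and a slice
contains one site every $\ell_2$ columns of the lattice. At $\kappa=0$, the number
of exponents per column that exceed a rate $\eta$ per unit time is therefore
\begin{equation}\label{tilted}
n_\eta=(|v|-1)^+-\frac{d}{d\eta}\Phi(v\eta,\eta)=(|v|-1)^++n_\lambda+v\,n_\mu .
\end{equation}
The last expression is evaluated at $(\mu,\lambda)=(v\eta,\eta)$, and holds where
$\Phi$ is differentiable. For $|v|<1$ this is the lattice formula tested in
Ref.~\cite{lpt3}. For $|v|>1$ it acquires an explicit offset.

\subsection{Entropy}

As in Ref.~\cite{lpt3}, we call entropy density the sum of the positive exponents
per space-time site. Setting $\kappa=0$ and $\eta=0$ in Eq.~(\ref{varphi}) gives,
for every model and every frame,
\begin{equation}\label{entropy}
h(\ell)=\Phi(0)-\av{\log|\det a_{s_*}|}.
\end{equation}
The entropy density thus depends on the frame only through the leading vertex. For
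the chain it equals $h_\lambda=\Phi(0,0)$ whenever $|v|<1$. For $|v|>1$, including
the spatial frame, it equals
\begin{equation}
h_\mu=h_\lambda-\av{\log|\varepsilon m/2|}.
\end{equation}
The inequality $h_\lambda<h_\mu$, found numerically in Ref.~\cite{lpt2}, holds
precisely when this average is negative.

For $|v|>1$, it was proposed in Ref.~\cite{lpt3} to recover $h_\lambda$ by
discarding an upper band of exponents. If the largest $|v|-1$ exponents per column
are removed, Eq.~(\ref{tilted}) and convexity show that the remaining positive ones
add up to
\begin{equation}
\int_0^\infty\Big(-\frac d{d\eta}\Phi(v\eta,\eta)\Big)^+d\eta
=h_\lambda-\min_{\eta\ge0}\Phi(v\eta,\eta).
\end{equation}
The minimum is attained, by the vertex bound of Lemma 1. The prescription is
therefore exact if and only if the ray $(v\eta,\eta)$ reaches the set $\Phi=0$,
that is, the region on or above the upper edge of the temporal spectrum.

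Finally, every tile in Eq.~(\ref{phi}) provides a rigorous upper bound. A single
site already gives
$h_\lambda\le\frac12\av{\log\big(1+m^2[(1-\varepsilon)^2+\varepsilon^2/2]\big)}$.

\section{Conclusions and open problems}

The entropy potential exists as a consequence of stationarity and of the finite
range of the coupling. Neither an analytic dispersion relation nor an ordering of
the Lyapunov vectors by wavenumber, the two mechanisms suggested in
Refs.~\cite{lpt2,lpt3}, is needed. No boundary condition can make tangent volumes
grow faster than $\Phi$ predicts, and every boundary condition attains this bound
once it is slightly blurred. The example (\ref{example}) shows that some provision
of this kind is unavoidable.

Several questions are not settled here. We have treated discrete space and time at
a fixed mesh, and not the continuum limit. Irrational and light-like frames are
excluded. For a given family of nonlinear rings, the convergence of $\Phi_L$
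remains a hypothesis on their invariant measures, and we have not addressed the
equality of $\Phi(0)$ with the metric entropy per site. It would also be useful to
know which models, logistic maps in particular, allow the time window to be closed
periodically with no blurring at all.

\end{document}
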